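\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\Kom}{\mathsf{Kom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Coloured triply graded link invariants via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cautis' theorem that the triply graded homology of a closed braid coloured by arbitrary partitions is a link invariant. The partial trace of a crossing is computed directly for every label. It is built from Koszul complexes, all but one of which are contractible. Partitions with several parts are then handled by a change of framing.
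\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov and Rozansky \cite{KR,K} attached a triply graded vector space to a closed braid and showed that it depends only on the link. Cautis \cite[Theorem 4.1]{C2} extended this, over any field, to links coloured by arbitrary partitions. In this note we give a simpler proof of his theorem (Theorem \ref{thm:main} below).

Two facts are needed just to define the homology: Rickard complexes satisfy the braid relations, and the powers of the full twist converge to a projector. As in \cite{C2}, we take both from the literature (Section \ref{sec:background}). What has to be proved is invariance under stabilization, and our argument has two parts.

Suppose first that the new strand has a colour $(\ell)$ with one part. The terms of the crossing are cut out by equations $my=m'y'$ between monic polynomials, and closing the strand sets $y=y'$. Division with remainder by $y$ then produces one Koszul complex for each Hochschild degree $0 \le j \le \ell$. For $j<\ell$ one of the elements defining this complex is $\pm 1$, so it is contractible. For $j=\ell$ it resolves the identity bimodule. The negative crossing follows by duality.

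For general partitions, each degree of the homology is already computed by a cable with finitely many twists. That cable depends only on the link and a framing, so the first part applies to it.

Colours with one part were studied before \cite{C2} by Mackaay, Sto\v{s}i\'c and Vaz \cite{MSV} and, using geometry, by Webster and Williamson \cite{WW}. The formula for the partial trace of a crossing (Proposition \ref{prop:trace}) is known, see \cite[Section 4]{C2} and \cite[Lemma 4.12]{RT}; only its proof is new. The algebraic proofs I know of follow the pattern of Wu's argument for $\mathfrak{sl}_N$ homology \cite{Wu}, which is still in use \cite{GR}. One treats the label $1$ separately and inducts on $\ell$ by splitting the strand, sliding the resulting trivalent vertices through crossings, untwisting them and cancelling a factor $[\ell]$. In \cite{C2} one must also move projectors through crossings. The proof below has no base case, induction or cancellation. It uses none of these sliding and untwisting equivalences, and no property of the projector other than its definition as a limit.

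Some of the ingredients have appeared elsewhere. Hogancamp, Rose and Wedrich \cite{HRW} change Koszul generators term by term along a Rickard complex to prove a coloured skein relation, and our generators $\zeta_i$ are in the same spirit. The description of symmetric polynomials as an exterior power is classical (see \cite{LT}). Approximating projectors by finite twists goes back to Rozansky \cite{Roz} and is used in this way in, for example, \cite{H,LOS}.

\section{Background: braid group actions, projectors and traces}\label{sec:background}

\subsection{Notation}
Fix a field $\kk$. If $a,b,\dots$ are monic polynomials in $t$ with indeterminate coefficients, then $\cO(a,b,\dots)$ denotes the polynomial ring over $\kk$ in these coefficients. It is graded so that $a,b,\dots$ are homogeneous when $t$ has degree $2$. To strands labelled $\uk=(k_1,\dots,k_n)$ we attach the ring $R_\uk=\cO(x_1,\dots,x_n)$, where $x_i$ has degree $k_i$ in $t$. The kernels of \cite{C2} are complexes of graded bimodules over these rings, and their convolution $\star$ is the derived tensor product.

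We write $D(S)$ for the derived category of graded $S$-modules. We write $\Kom^-(D(S))$ for the homotopy category of bounded above complexes whose terms are objects of $D(S)$, and $\simeq$ for isomorphism there. There are three shifts: $\{1\}$ for the grading of modules, $[[1]]$ in $D(S)$ and $[1]$ in $\Kom^-$. The generator of $S\{-a\}$ has degree $a$. Since $D(\kk)$ is semisimple, an object of $\Kom^-(D(\kk))$ is determined by its cohomology, which is a triply graded vector space.

Let $M$ be an $S$-module and let $p\in S[t]$ have degree less than $n$. The Koszul complex on the coefficients of $p$ is
$$\Kos(M;p)=M\otimes\Lambda[\eta_0,\dots,\eta_{n-1}], \qquad \partial\eta=p, \quad \text{ where } \eta=\textstyle\sum_i\eta_it^i.$$
If $z\in S[t]$ is monic of degree $n$ and $f\in M[u]$, then $\Res(f/z)\in M$ denotes the coefficient of $u^{n-1}$ in the remainder of $f$ modulo $z(u)$. When $z$ has distinct roots, Lagrange interpolation gives $\Res(f/z)=\sum_{z(u)=0}f(u)/\dot z(u)$, where $\dot z$ is the derivative.

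\subsection{Braid group actions}\label{sec:braid}
Consider two adjacent strands labelled $(a,b)$, and take $z,m,y$ of degrees $a-r,r,b$. The ring $\cO(z,m,y)$ is a bimodule over its subrings $\cO(zm,y)$ and $\cO(z,my)$, and is free of finite rank over each. Shifted by $\{r(a-r)\}$ it is the kernel $\sE^{(r)}$ from $(a,b)$ to $(a-r,b+r)$. Shifted by $\{rb\}$ it is the kernel $\sF^{(r)}$ in the opposite direction (cf.\ \cite[Section 6]{KL}).

The Rickard complex $\sT$ of a positive crossing has in degree $-r \le 0$ the term
$$\sF^{(b-a+r)}\star\sE^{(r)}\{-r\} \ \text{ if } a\le b, \qquad \sE^{(a-b+r)}\star\sF^{(r)}\{-r\} \ \text{ if } a\ge b$$
(the two agree when $a=b$). Up to a scalar there is only one nonzero map of degree zero from each term to the next, and this is the differential. The choice of nonzero scalars does not affect the isomorphism class of $\sT$.

\begin{Theorem}[\cite{CK}, see also {\cite[Proposition 2.25]{HRW}}]\label{thm:braid}
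Up to homotopy, the complexes $\sT$ are invertible and satisfy the braid relations.
\end{Theorem}

Thus a braid $\gamma$ whose strands are labelled by positive integers determines a complex $\sT_\gamma$.

\subsection{Projectors}
Let $\sT_\omega^2$ be the complex of the positive full twist on strands labelled $\uk$. The projector $\sP^-$ is defined as the limit of a direct system formed by its powers, which exists by \cite[Theorem 2.2]{C1}. By the definition of limits in \cite[Section 3]{C1}, this means that $\sP^-$ is bounded above and that there are maps
\begin{equation}\label{eq:limit}
\sT_\omega^{2N}\longrightarrow\sP^-
\end{equation}
whose cones are homotopy equivalent to complexes in degrees $\le -c_N$, with $c_N\to\infty$.

\subsection{Traces}
For an $R_\uk$-bimodule $M$, let $\tau(M)=M\otimes^L_{R_\uk\otimes R_\uk}R_\uk\in D(\kk)$ be its Hochschild homology. Let $\Psi(M)=M\otimes\cO(y)$ be the result of adding a strand labelled $\ell$.

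Now take two strands labelled $\ell$ and put
$$A=\cO(x), \qquad R=\cO(x,y), \qquad \deg x=\deg y=\ell.$$
An $R$-bimodule $W$ is a module over $\cO(x,y,x',y')$, with primed variables for the right action. Set
$$\Phi(W)=W\otimes^L_{\cO(y,y')}\cO(y)\cong\Kos(W;y-y')\in D(\cO(x,x',y)).$$
The partial trace $\Psi'(W)\in D(\cO(x,x'))$ is $\Phi(W)$ with the action of $y$ forgotten. All these functors are additive, and we apply them term by term to complexes.

There are isomorphisms
\begin{equation}\label{eq:traces}
\tau(M\star N)\cong\tau(N\star M), \qquad \tau(W\star\Psi(M))\cong\tau(\Psi'(W)\star M),
\end{equation}
where in the second the last strand of $M$ is labelled $\ell$ and $W$ acts on that strand and the new one. Indeed, in each case both sides are obtained from $M\otimes_\kk N$, or from $W\otimes_\kk M$, by tensoring with the Koszul complexes that identify the same pairs of variables. These isomorphisms are natural, so they hold for complexes too.

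\section{The crossing of two strands labelled $\ell$}\label{sec:crossing}

\subsection{Terms and differentials}
For $0\le r\le\ell$, take $z$ of degree $\ell-r$, take $m,m'$ of degree $r$ and take $y,y'$ of degree $\ell$. By definition, the term of $\sT$ in degree $-r$ is $W_r\{r(2\ell-r-1)\}$, where
$$W_r=\cO(z,m,m',y,y')/(my-m'y'), \qquad x=zm, \quad x'=zm'.$$
The bimodule $W_r$ is free of finite rank over $R$ on either side. Since $\cO(m,y)$ is free over $\cO(my)$, it is resolved by the dg algebra
$$K_r=\Kos\big(\cO(z,m,m',y,y');\,my-m'y'\big),$$
whose odd generators are the $\ell+r$ coefficients of a polynomial $\eta$.

Moving a root $u$ from $z$ to both $m$ and $m'$ defines a map of dg algebras $\phi:K_r\to K_{r-1}[u]/(z(u))$. Explicitly,
$$z\mapsto \frac{z}{t-u}, \qquad m\mapsto(t-u)m, \qquad m'\mapsto(t-u)m', \qquad \eta\mapsto(t-u)\eta,$$
while $y$ and $y'$ are fixed. This map also fixes $x$ and $x'$. Hence
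\begin{equation}\label{eq:d}
d:K_r\to K_{r-1}, \qquad d(f)=\Res(\phi(f)/z)
\end{equation}
is a map of complexes of $R$-bimodules.

The induced map $W_r\to W_{r-1}$ lowers degrees by $2(\ell-r)$, which is the difference between the shifts of the two terms. It is nonzero, because $\phi(z(0))$ is monic of degree $\ell-r$ in $u$ and so $d(z(0))=1$. Therefore \eqref{eq:d} represents the differential of $\sT$.

\subsection{Exterior powers}
Let $B_r=\cO(z,m,y)\subset K_r$. It is an $R$-algebra via $x=zm$, and $\phi$ takes it to $B_{r-1}[u]/(z(u))$. Let $V\subset R[u]$ be the free $R$-module of polynomials of degree less than $\ell$.

\begin{Lemma}\label{lem:wedge}
There are isomorphisms $B_r\cong\Lambda^r_RV$ under which, for every $g\in R[u]$, the map $B_r\to B_{r-1}$ given by $f\mapsto\Res(g\,\phi(f)/z)$ becomes contraction with the linear form $p\mapsto\Res(gp/x)$ on $V$.
\end{Lemma}

\begin{proof}
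Let $u_1,\dots,u_r$ be the roots of $m$ and send $p_1\wedge\dots\wedge p_r$ to
$$f=\det\big(p_a(u_b)\big)\Big/\prod_{b<c}(u_b-u_c).$$
Up to sign, the monomial basis goes to the Schur polynomials in $u_1,\dots,u_r$ whose diagrams fit in an $r\times(\ell-r)$ box. These form the standard basis of $B_r$ over $R$, so the map is an isomorphism.

To apply $\phi$, set $u_1=u$ and let $u_2,\dots,u_r$ be the roots of the new $m$. The factors of the denominator that involve $u$ multiply to $m(u)$, and $m(u)\dot z(u)=\dot x(u)$ at each root of $z$. Hence
$$\Res(g\,\phi(f)/z)=\sum_{z(u)=0}\frac{g(u)}{\dot x(u)}\cdot\frac{\det\big(p_a(u),\,p_a(u_2),\,\dots,\,p_a(u_r)\big)}{\prod_{2\le b<c}(u_b-u_c)}.$$
The determinant vanishes when $u$ is a root of $m$, so we may sum over all roots of $x=zm$. Expanding along the first column gives the claim.
\end{proof}

\section{Link invariants}\label{sec:links}

Let $\beta$ be a braid whose closure $L$ has its components coloured by partitions. Replace each strand coloured $(k^{(1)}\le\dots\le k^{(p)})$ by a cable of $p$ parallel strands labelled $k^{(1)},\dots,k^{(p)}$, and insert a projector $\sP^-$ on this cable. (In fact any placement of projectors will do, provided each component of $L$ has at least one.) Let $\sT_\beta$ be the product of the resulting crossings and projectors.

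\begin{Theorem}\label{thm:main}
Up to an overall grading shift, $\sH(L)=\tau(\sT_\beta)\in\Kom^-(D(\kk))$ depends only on the coloured oriented link $L$.
\end{Theorem}

\begin{Remark}
In \cite{C2} the crossings of the cabled braid are assigned certain shifts $\sT'$ of $\sT$. This changes $\tau(\sT_\beta)$ by an overall shift, so Theorem \ref{thm:main} is \cite[Theorem 4.1]{C2}. The proof also gives the shift that makes $\sH(L)$ invariant exactly, namely $-\sigma(\beta)$ in \eqref{eq:framing}.
\end{Remark}

The main step is the following calculation.

\begin{Proposition}\label{prop:trace}
For two strands labelled $\ell$ we have
$$\Psi'(\sT)\simeq A[[\ell]]\{-\ell(\ell+1)\} \quad\text{ and }\quad \Psi'(\sT^{-1})\simeq A[-\ell]\{\ell(\ell+1)\}$$
in $\Kom^-(D(\cO(x,x')))$.
\end{Proposition}

\begin{proof}
All maps below are homogeneous, and we omit the shifts $\{\cdot\}$ until they are needed.

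\smallskip\noindent\emph{The terms.}
Since $K_r$ is free over $\cO(y,y')$, we obtain $\Phi(W_r)$ by setting $y'=y$ in $K_r$. Then $\partial\eta=(m-m')y$. Divide $\eta$ by the monic polynomial $y$:
$$\eta=y\alpha+\zeta, \qquad \deg_t\alpha<r, \quad \deg_t\zeta<\ell.$$
The coefficients of $\alpha$ and $\zeta$ are a new set of odd generators, and uniqueness of division gives $\partial\alpha=m-m'$ and $\partial\zeta=0$. The coefficients of $m-m'$ form a regular sequence. Hence setting $\alpha=0$ and $m'=m$ is a quasi-isomorphism
\begin{equation}\label{eq:split}
\Phi(W_r)\xrightarrow{\ \sim\ }\bigoplus_{j=0}^\ell B_r\otimes_R\Lambda^jU\,[[j]],
\end{equation}
where $U$ is the free $R$-module on the coefficients $\zeta_0,\dots,\zeta_{\ell-1}$ of $\zeta$, and $x'$ acts on the right side as $x$.

\smallskip\noindent\emph{The differentials.}
Let $Q_j$ be the complex formed by the modules $B_r\otimes_R\Lambda^jU$, for varying $r$, and the maps that $d$ induces on homology.

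Since $\phi(\eta)=(t-u)\eta$ and $\phi$ fixes $y$, the polynomial $\phi(\zeta)$ is the remainder of $(t-u)\zeta$ modulo $y$. So $\phi$ acts on $U$ as $C-u$, where $C$ is a companion matrix of $y$, and it acts on $\Lambda^jU$ as
$$g_j=\Lambda^j(C-u)\in\End_R(\Lambda^jU)[u].$$
This polynomial has degree $j$ and leading coefficient $(-1)^j$, and $g_\ell=(-1)^\ell y(u)$. For $f\in B_r$ and $\omega\in\Lambda^jU$, the cycle $f\omega$ is sent by $d$ to $\Res(\phi(f)\,g_j\omega/z)$. Applying Lemma \ref{lem:wedge} to the matrix entries of $g_j$, we find that $Q_j=\Lambda^\bullet V\otimes_R\Lambda^jU$ with differential
$$p_1\wedge\dots\wedge p_r\otimes\omega\ \mapsto\ \sum_a(-1)^{a-1}\,p_1\wedge\dots\widehat{p_a}\dots\wedge p_r\otimes\lambda_j(p_a)\,\omega,$$
where $\lambda_j(p)=\Res(g_jp/x)\in\End_R(\Lambda^jU)$.

If $j<\ell$, then $u^{\ell-1-j}$ lies in $V$ and $\lambda_j(u^{\ell-1-j})=(-1)^j$. So left exterior multiplication by $(-1)^ju^{\ell-1-j}$ is a contracting homotopy for $Q_j$.

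If $j=\ell$, then $\lambda_\ell(p)=(-1)^\ell\Res\big((y-x)p/x\big)$, and $y(u)-x(u)$ lies in $V$. The pairing $\Res(pq/x)$ on $V$ is perfect, because $\Res(u^i/x)$ is $0$ for $i<\ell-1$ and $1$ for $i=\ell-1$. On the basis dual to the monomials, the values of $(-1)^\ell\lambda_\ell$ are therefore the coefficients of $y-x$. The term $r=0$ of $Q_\ell$ is generated by $\zeta_0\cdots\zeta_{\ell-1}$, which has degree $e=\ell(\ell+1)$. Thus $Q_\ell\cong Q\{-e\}$, where $Q$ is the complex $\Kos(R;y-x)$ placed in degrees $-\ell,\dots,0$ of $\Kom^-$.

\smallskip\noindent\emph{The positive crossing.}
Modules have no negative Ext groups, so the differential of $\Phi(\sT)$ cannot decrease the index $j$ in \eqref{eq:split}. Hence $\Phi(\sT)$ has a finite filtration, split in each term, whose subquotients are the complexes $Q_j[[j]]$. All but one of them are contractible, so
\begin{equation}\label{eq:phi}
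\Phi(\sT)\simeq Q[[\ell]]\{-e\} \quad\text{ in } \Kom^-(D(\cO(x,x',y))).
\end{equation}
Now $R$ is the polynomial ring over $A$ in the coefficients of $y-x$. So once we forget the action of $y$, the complex $Q$ is homotopy equivalent to $A$. This proves the first formula.

\smallskip\noindent\emph{The negative crossing.}
Write $(\cdot)^\vee=\mathrm{R}\!\Hom_R(\cdot,R)$, where $R=\cO(x,y)$ and the primed variables act through the first argument. The terms of $\sT$ are free of finite rank over $R$, so exchanging primed and unprimed variables in $\sT^\vee$ gives an adjoint of $\sT$. As $\sT$ is invertible, this adjoint is $\sT^{-1}$. The exchange commutes with $\Psi'$ and fixes $A$, so it suffices to compute $\Psi'(\sT^\vee)$.

Self-duality of the Koszul complex on $y-y'$ gives $\Phi(W_r^\vee)\cong\Phi(W_r)^\vee[[\ell]]\{-e\}$, naturally in $W_r$. Using \eqref{eq:phi} and then the self-duality of $Q$, we get
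$$\Phi(\sT^\vee)\cong\Phi(\sT)^\vee[[\ell]]\{-e\}\simeq Q^\vee\cong Q[-\ell]\{e\}.$$
Forgetting the action of $y$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s=(a,b,c)\in(\frac12\Z)^3$, write $M(s)$ for $M[a][[b]]\{c\}$. The shifts in Proposition \ref{prop:trace} are
$$s_\ell^+=(0,\ell,-\ell(\ell+1)) \quad\text{ and }\quad s^-_\ell=(-\ell,0,\ell(\ell+1)).$$

\smallskip\noindent\emph{Partitions with one part.}
Let $\gamma$ be a braid labelled by positive integers, with the same labels at the top and bottom. Let $n_\ell$ be the number of its strands labelled $\ell$, and let $w_\ell$ be the signed number of crossings between two such strands. Put
$$s(\gamma)=\frac12\sum_\ell\big((n_\ell+w_\ell)s_\ell^++(n_\ell-w_\ell)s_\ell^-\big).$$
By Theorem \ref{thm:braid} and \eqref{eq:traces}, $\tau(\sT_\gamma)$ is unchanged by braid relations and conjugation, and clearly so is $s(\gamma)$. A positive or negative stabilization along a strand labelled $\ell$ adds $s^\pm_\ell$ to $s(\gamma)$. By \eqref{eq:traces} and Proposition \ref{prop:trace}, it also shifts $\tau(\sT_\gamma)$ by $s_\ell^\pm$. By Markov's theorem \cite{B},
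$$\sH_0(\widehat\gamma):=\tau(\sT_\gamma)(-s(\gamma))$$
is an invariant of the labelled link $\widehat\gamma$.

\smallskip\noindent\emph{Arbitrary partitions.}
Let $L_1,\dots,L_c$ be the components of $L=\widehat\beta$. A framing of $L$ is a vector $\nu\in\Z^c$. Let $L^\nu$ be the labelled link obtained by cabling $L$ with respect to $\nu$, and let $\nu^0$ be the blackboard framing of $\widehat\beta$.

Suppose $\nu_i\ge\nu_i^0$ for all $i$. Form a braid $\beta_\nu$ by cabling $\beta$ and putting full twists in place of the projectors. We use $\nu_i-\nu^0_i$ full twists in total on the cable of $L_i$, shared as evenly as possible among its projectors. Each full twist raises the framing by one, so the closure of $\beta_\nu$ is $L^\nu$. Each full twist on the cable of $L_i$ also adds to $s(\beta_\nu)$ a vector $\theta_i$ that depends only on the colour of $L_i$. Hence
\begin{equation}\label{eq:framing}
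\tau(\sT_{\beta_\nu})(-\sigma(\beta))\simeq\sH_0(L^\nu)\Big(\sum_i\nu_i\theta_i\Big),
\quad\text{ where } \sigma(\beta)=s(\beta_{\nu^0})-\sum_i\nu_i^0\theta_i.
\end{equation}
The right side of this isomorphism depends only on $L$ and $\nu$.

We pass from $\sT_{\beta_\nu}$ to $\sT_\beta$ by applying \eqref{eq:limit} to one power of a full twist at a time. At each step the remaining factors are bounded above independently of $\nu$, because $\sT_\omega^{2N}$ lies in degrees $\le0$. So, up to homotopy, the top degrees of the cones of these maps tend to $-\infty$ as all the $\nu_i$ tend to $\infty$. The same holds after applying the additive functor $\tau$.

It follows that in any fixed degree, the cohomology of $\tau(\sT_\beta)(-\sigma(\beta))$ agrees with that of the right side of \eqref{eq:framing} once all the $\nu_i$ are large. It therefore depends only on $L$, and it determines $\tau(\sT_\beta)(-\sigma(\beta))$ up to homotopy.
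\end{proof}

\section{An example}

To illustrate Proposition \ref{prop:trace}, take $\ell=2$ and write $x=t^2+a_1t+a_2$ and $y=t^2+b_1t+b_2$. The module $V$ has basis $1,u$. The residues of $1/x$, $u/x$ and $u^2/x$ are $0$, $1$ and $-a_1$. So the complexes $Q_0,Q_1,Q_2$ are the Koszul complexes on the following pairs of operators:
$$\begin{array}{c|c|c|c}
j & g_j & \lambda_j(1) & \lambda_j(u)\\ \hline
0 & 1 & 0 & 1\\
1 & C-u & -1 & C+a_1\\
2 & y(u) & b_1-a_1 & (b_2-a_2)-a_1(b_1-a_1)
\end{array}$$
The first two pairs contain a unit, and the third cuts out the locus $y=x$.

\end{document}
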